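\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Linear sections]{Linear sections of singular hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a structure theorem for complex hypersurfaces of degree
$d\geq 3$, with arbitrary singularities, whose $k$-plane sections do not
dominate the moduli space of degree $d$ hypersurfaces in $\PP^k$. Up to
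$o(k^{d-1})$ reducible summands, the equation involves at most
$(1+o(1))k^{d-1}/d!$ variables, the number predicted by a dimension
count. As corollaries we obtain asymptotically sharp criteria for
dominance in terms of strength, in terms of the singular locus, and for
semistable cubics. In each case the map to moduli has irreducible
general fiber.
\end{abstract}

\maketitle

\section{Statement of results}

Let $X\subset\PP^n_{\CC}$ be the hypersurface defined by a form $F$ of
degree $d\geq 3$. If a general $k$-plane section of $X$ is semistable,
then taking its moduli point gives a rational map
$$
\Phi:\mathbb{G}(k,n)\dashrightarrow
\PP H^0(\PP^k,\mc{O}(d))/\!/\mathbf{PGL}_{k+1}.
$$
When we say that $\Phi$ is dominant, we include the assertion that it is
defined. Harris, Mazur and Pandharipande \cite{HMP} proved dominance for
every smooth $X$ of sufficiently large dimension. Starr \cite{St} showed
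that $n\geq\binom{d+k-1}{k}+k-1$ is enough, and asked for the best bound.
Counting parameters shows that $n+1$ must be at least
$$
N=N(d,k)=\frac{1}{k+1}\binom{d+k}{k}.
$$
For fixed $d$ and large $k$, Starr's bound is about $dN$. We remove both
the factor $d$ and the smoothness hypothesis.

\begin{thm}\label{thm-main}
For every $d\geq 3$ there is a constant $C$ with the following property.
Let $k\geq 1$, and let $F$ be any form of degree $d$ in any number of
variables. Then $\Phi$ is dominant with irreducible general fiber, unless
$$
F=G(\ell_1,\dots,\ell_a)+g_1h_1+\dots+g_bh_b,
$$
where $G$ is a form of degree $d$, the $\ell_i$ are linear forms, the
$g_i$ and $h_i$ are forms of positive degree, and
\begin{equation}\label{eq-ab}
a\leq(1+Ck^{-1/6})N,\qquad b\leq Ck^{-1/6}N.
\end{equation}
If $d=3$ and $k^{-1/4}\leq\delta\leq 1/4$, then \eqref{eq-ab} may be
replaced by
\begin{equation}\label{eq-ab3}
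a\leq(1+C\delta)N,\qquad b\leq Ck/\delta^3.
\end{equation}
\end{thm}

The bound on $a$ is asymptotically sharp, since $\Phi$ is never dominant
when $F$ involves fewer than $N$ variables. The reducible summands cannot
be omitted, and for cubics their number must be allowed to grow linearly
in $k$. Indeed, take $F=\sum_{i\leq k/2}x_iq_i$, where the $q_i$ are
nondegenerate quadrics in very large disjoint sets of further variables.
Every $k$-plane section contains a linear space of dimension at least
$k/2$, so $\Phi$ is not dominant for large $k$. On any linear subspace of
codimension less than $\lfloor k/2\rfloor$, some derivative of $F$ is a
quadric of very large rank. This forces $b\geq\lfloor k/2\rfloor$.

The theorem is asymptotic in $k$. It does not determine the exact
threshold for smooth hypersurfaces, and it does not improve on \cite{St}
when $k$ is small compared to $d$. For the Fermat hypersurface the exact
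threshold is given by the theorem of Alexander and Hirschowitz \cite{AH}.
It is $n+1\geq\lceil N\rceil$, except that one more variable is needed
when $(d,k)$ is $(3,4)$, $(4,2)$, $(4,3)$ or $(4,4)$.

\begin{ques}
If $\Phi$ is dominant for the Fermat hypersurface of degree $d$ in
$\PP^n$, is it dominant for every smooth hypersurface of degree $d$ in
$\PP^n$? For $d\geq4$ and fixed $\delta>0$, does Theorem~\ref{thm-main}
hold with $a\leq(1+\delta)N$ and $b=O(k^{d-2})$?
\end{ques}

The theorem follows from a statement about arbitrary linear systems. Let
$U\subset S^{d-1}V^*$ be a space of forms on a vector space $V$. Its
\emph{height} $\hgt U$ is the codimension in $V$ of its common zero
locus. For a linear map $A:W\to V$, define
$$
\mu_A:\Hom(W,U)\to S^dW^*,\qquad \mu_A(B)(w)=B(w)(Aw).
$$
The image of $\mu_A$ is the degree $d$ part of the ideal generated by
$A^*U$.

\begin{prop}\label{prop-sys}
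For every $d\geq 3$ there is a constant $C$ with the following property.
If $\dim W=k+1\geq2$ and $\mu_A$ is surjective for no $A:W\to V$, then
$U$ has a subspace whose codimension $a$ and height $b$ satisfy
\eqref{eq-ab}. If $d=3$ and $k^{-1/4}\leq\delta\leq1/4$, then $U$ also
has one satisfying \eqref{eq-ab3}.
\end{prop}

For general $U$ the multiplication map has maximal rank by Hochster and
Laksov \cite{HL}. For sums of many copies of one form in disjoint
variables, the problem is one about secant varieties, treated by Taveira
Blomenhofer and Casarotti \cite{TC}. Proposition~\ref{prop-sys} assumes
neither genericity nor a decomposition of $U$.

Recall that the \emph{strength} of $F$ is the least number of reducible
forms with sum $F$. We give the empty set codimension $n+1$ in $\PP^n$.

\begin{cor}\label{cor-main}
Put $\varepsilon=Ck^{-1/6}$, with $C$ as in Theorem~\ref{thm-main}. The
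map $\Phi$ is dominant with irreducible general fiber in each of the
following cases.
\begin{enumerate}
\item[(i)] The strength of $F$ exceeds $(1+2\varepsilon)N$.
\item[(ii)] The form $F$ is a GIT semistable cubic and
$n+1>(1+4\varepsilon)N$.
\item[(iii)] The singular locus of $X$ has codimension greater than
$(1+3\varepsilon)N$ in $\PP^n$. For smooth $X$ this says
$n+1>(1+3\varepsilon)N$.
\end{enumerate}
For fixed $d$ and $\eta>0$ and large $k$, none of these thresholds can be
lowered to $(1-\eta)N$.
\end{cor}

That sufficiently large strength forces dominance is due to Bik, Draisma
and Eggermont \cite{BDE}. Universality theorems with stronger conclusions
were proved by Kazhdan and Ziegler \cite{KZ} and in \cite{BDDE}. Part (i)
finds the asymptotically sharp threshold for dominance. Part (iii)
answers Starr's question to leading order. Passing to a smooth linear
section of a singular $X$ only makes use of the codimension of the
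singular locus, and this loses a constant factor. For instance, the
semistable cubic $\sum x_iy_iz_i$ is singular in codimension
$\frac23(n+1)$.

Other work since \cite{St} concerns Fano schemes of smooth hypersurfaces
\cite{BR,Yu}, or the opposite range of $k$, where $\Phi$ should be
generically finite \cite{PRT,BMMN}. We do not use these results.

\section{Linear syzygies}\label{sec-syz}

The idea is as follows. If $\mu_A$ is never surjective, then
differentiating a functional that kills its image lifts the elements of
$\ker\mu_A$ to linear syzygies of a fixed system of forms, modulo an
ideal with few generators. There are few such syzygies on a suitable
subspace of small codimension. By moving a block of columns of $A$ into
this subspace, we force most of $\ker\mu_A$ to send that block into a
subspace of $U$ of small height. Doing this one block at a time gives a
lower bound for the rank of $\mu_A$.

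A \emph{cone} is a nonempty Zariski closed subset of a vector space which
is stable under scaling. The codimension of a closed set is that of its
largest component. Every component of a cone contains the origin, so
codimension is subadditive under intersection of cones. In particular,
$$
\hgt(U+U')\leq\hgt U+\hgt U',\qquad
\hgt U\leq\hgt U'+\dim U/U'\quad\text{if }U'\subset U.
$$
For a function $g$ and a point $p$, we write $g^{[j]}_p$ for the term of
degree $j$ in $v$ in the expansion of $g(p+v)$. Throughout, $d\geq3$.

\subsection{Quadrics}

A \emph{linear syzygy} of a space $J$ of forms on $T$ is a linear map
$\beta:T\to J$ with $\beta(v)(v)=0$ for all $v$. The next lemma uses the
minimization argument of Kempf and Ness \cite{KN}. The plan of balancing
first and then computing a trace is borrowed from the rank bounds for
design matrices in \cite{BDWY}.

\begin{lem}\label{lem-quad}
Let $Q$ be a space of quadrics on $E$ with $\dim Q\leq m$, and let
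$\tau>0$. There is a subspace $T\subset E$ of codimension at most
$m/\tau$ such that the space of linear syzygies of $Q|_T$ has dimension
at most $4\tau m$.
\end{lem}

\begin{proof}
Choose $T$ to minimize $\dim Q|_T+\tau\codim T$. Then
$\codim T\leq m/\tau$. Put $L=T^*$ and $J=Q|_T\subset S^2L\subset
L\otimes L$. We may assume $J\neq0$. By minimality,
\begin{equation}\label{eq-sparse}
\dim J\cap(x_1,\dots,x_j)\leq\tau j
\end{equation}
for all independent $x_1,\dots,x_j\in L$. Fix a Hermitian inner product
on $L$ and a generator $\omega$ of $\bigwedge^{\dim J}J$. For
$g\in\mathbf{GL}(L)$ with singular values $e^{-\lambda_i}$, put
$\dist(g)=(\sum\lambda_i^2)^{1/2}$. This is the distance by which $g$
moves the base point of the symmetric space of $\mathbf{GL}(L)$, so
$\dist(gg')\leq\dist(g)+\dist(g')$. We claim that
\begin{equation}\label{eq-KN}
\log\|g\omega\|+2\sqrt{\tau m}\,\dist(g)\quad\text{is bounded below.}
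\end{equation}

Multiplying $g$ on the left by a unitary map, we may assume that
$gx_i=e^{-\lambda_i}x_i$ for an orthonormal basis $(x_i)$, with
$\lambda_1\geq\lambda_2\geq\cdots$. The Pl\"ucker coordinates of $\omega$
are indexed by sets of monomials $x_ix_{i'}$ with $i\leq i'$. Given such
a set, let $m_i$ be the number of its monomials with first index $i$.
Call the set admissible if $m_1+\dots+m_j\leq\tau j$ for all $j$. By
\eqref{eq-sparse}, row reduction along the filtration
$J\cap(x_1,\dots,x_j)$ produces a nonzero admissible coordinate. The set
of orthonormal bases is compact, so the largest admissible coordinate is
bounded away from zero independently of the basis. The map $g$ multiplies
this coordinate by at least $\exp(-2\sum m_i\lambda_i)$. Define $m_i'$ by
$m_1'+\dots+m_j'=\min(\tau j,m)$. Summation by parts and the
Cauchy--Schwarz inequality give
$$
\sum m_i\lambda_i\leq\sum m_i'\max(\lambda_i,0)
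\leq\sqrt{\tau m}\,\dist(g).
$$
This proves \eqref{eq-KN}.

Let $c>\sqrt{\tau m}$. By \eqref{eq-KN}, the function
$\log\|g\omega\|+2c\dist(g)$ attains its minimum, say at $g_0$. Let $\Pi$
be the orthogonal projection of $L\otimes L$ onto $g_0J$. Let $P$ be its
partial trace over either factor, a Hermitian operator on $L$. The
derivative of $\log\|e^{-tP}g_0\omega\|$ at $t=0$ is $-2\tr P^2$, and
$\dist(e^{-tP})=t(\tr P^2)^{1/2}$ for $t\geq0$. Minimality therefore
gives $\tr P^2\leq c^2$.

On $L^{\otimes3}$, let $\theta_{ij}$ exchange factors $i$ and $j$, and
let $\Pi_{ij}$ be $\Pi$ acting on those factors. A linear syzygy of
$g_0J$ is an element $\beta\in L\otimes g_0J$ with
$\beta+\theta_{12}\beta+\theta_{23}\theta_{12}\beta=0$. Applying
$\Pi_{23}$ shows that $\beta$ lies in the $(-\frac12)$-eigenspace of the
Hermitian operator $S=\Pi_{23}\theta_{12}\Pi_{23}$. Since
$$
\tr S^2=\tr(\Pi_{23}\Pi_{13})=\tr P^2\leq c^2,
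$$
this eigenspace has dimension at most $4c^2$. The spaces $J$ and $g_0J$
have equally many linear syzygies. Now let $c$ tend to $\sqrt{\tau m}$.
\end{proof}

\begin{lem}\label{lem-mod}
Let $J\subset S^{d-1}E^*$, and let $\mathfrak{a}$ be an ideal generated
by at most $s$ forms $q_i$ of positive degree, where $\dim J+s\leq m$.
Let $\mc{K}(J,\mathfrak{a})$ be the space of linear maps $\beta:E\to J$
such that the form $\xi\mapsto\beta(\xi)(\xi)$ lies in $\mathfrak{a}$.
Let $\pi$ be a common zero of the $q_i$, and let $\tau\geq1$. Then there
are
\begin{enumerate}
\item[(i)] a subspace $T\subset E$, cut out by the linear forms
$(q_i)^{[1]}_\pi$ and at most $m/\tau$ others,
\item[(ii)] a subspace $\mc{K}'\subset\mc{K}(J,\mathfrak{a})$ of
codimension at most $5\tau m$, and
\item[(iii)] a cone $Y\subset E$ of codimension at most $2s+m/\tau$,
\end{enumerate}
such that the quadric $\beta(\xi)^{[2]}_\pi$ vanishes on $Y$ for all
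$\beta\in\mc{K}'$ and $\xi\in T$.
\end{lem}

\begin{proof}
Write $\beta(\xi)(\xi)=\sum c_i(\xi)q_i(\xi)$, with forms $c_i$ depending
linearly on $\beta$. Impose the conditions $\beta(\pi)=0$ and
$c_i(\pi)=0$, of which there are at most $m$. Let $T_0$ be the common
kernel of the $(q_i)^{[1]}_\pi$. Taking cubic terms at $\pi$ gives
$$
\beta(\xi)^{[2]}_\pi(\xi)=\sum_i(c_i)^{[1]}_\pi(\xi)\,(q_i)^{[2]}_\pi(\xi)
\qquad\text{for }\xi\in T_0.
$$
Let $Q$ be the space of quadrics on $T_0$ spanned by $J^{[2]}_\pi$ and
the $(q_i)^{[2]}_\pi$. The identity says that
$$
\xi\mapsto\beta(\xi)^{[2]}_\pi-\sum_i(c_i)^{[1]}_\pi(\xi)\,(q_i)^{[2]}_\pi
$$
is a linear syzygy of $Q$. Take $T\subset T_0$ from Lemma~\ref{lem-quad}.
At most $4\tau m$ further linear conditions on $\beta$ make the induced
syzygy of $Q|_T$ zero. This defines $\mc{K}'$. Let $Y$ be the common zero
locus in $T$ of the $(q_i)^{[2]}_\pi$.
\end{proof}

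\begin{lem}\label{lem-polar}
Let $U\subset S^{d-1}V^*$, and let $P\subset V$ be an irreducible cone.
For general $p\in P$ we have $\hgt U\leq\codim P+\hgt U^{[2]}_p$.
\end{lem}

\begin{proof}
Consider the cone of pairs $(p,v)$ with $g^{[2]}_p(v)=0$ for all
$g\in U$. Its part over $P$ shows that it has codimension at most
$\codim P+\hgt U^{[2]}_p$ in $V\oplus V$, for $p$ general in $P$. Since
$g^{[2]}_p(p)=\binom{d-1}{2}g(p)$, it meets the diagonal in the zero
locus of $U$.
\end{proof}

\subsection{Taylor expansions}

Fix $U\subset S^{d-1}V^*$ and an integer $l\geq2$, and put
$$
D=\dim S^{d-1}\CC^l,\qquad D'=\sum_{i=1}^{d-2}\dim S^i\CC^l.
$$
In this subsection $A_0:W_0\to V$ is a linear map with $\dim W_0\leq l$,
and $x,y\in W_0^*$. The two lemmas below are linearized relatives of the
argument of \cite{BDE}, where one differentiates an equation satisfied by
all restrictions of a form.

\begin{lem}\label{lem-T1}
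Let $Z\subset V$ be a germ at $0$ of a complex submanifold of codimension
at most $\sigma$. Suppose $\psi:Z\to(S^{d-1}W_0^*)^*$ is holomorphic,
$\langle\psi(0),x^{d-1}\rangle=1$, and $\psi(v)$ kills
$(A_0+x\otimes v)^*U$ for all $v\in Z$. Then $\{g\in U: A_0^*g=0\}$ has
height at most $D'+d\sigma$.
\end{lem}

\begin{proof}
Extend $\psi$ to a neighborhood of $0$ in $V$, with homogeneous terms
$\psi_j$. Choose at most $\sigma$ generators for the ideal of $Z$. If
$A_0^*g=0$, then
$$
\sum_{j=1}^{d-1}\frac{1}{j!}\langle\psi(v),x^jA_0^*\partial_v^jg\rangle
$$
vanishes on $Z$. Take its term of degree $d-1$ in $v$. The summand
$j=d-1$ contributes $g(v)$. Thus $g$ lies in the ideal generated by the
terms of degrees $1,\dots,d-1$ of the equations of $Z$, together with the
forms $\langle\psi_{d-1-j},x^jf\rangle$, where $1\leq j\leq d-2$ and $f$
runs through a basis of $S^{d-1-j}W_0^*$. These are at most $D'+d\sigma$
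forms of positive degree, and they do not depend on $g$.
\end{proof}

Now put $E=V\oplus V$, and for $\xi=(u,v)\in E$ put
$A_\xi=A_0+y\otimes u+x\otimes v$. We regard elements of $U$ as forms on
$E$ through the second projection.

\begin{lem}\label{lem-T2}
Let $Z\subset E$ be a germ at $0$ of a complex submanifold of codimension
at most $2\sigma$. Suppose $\phi:Z\to(S^dW_0^*)^*$ is holomorphic,
$\langle\phi(0),yx^{d-1}\rangle=1$, and $\phi(\xi)$ kills the image of
$\mu_{A_\xi}$ for all $\xi\in Z$. Then there are a space
$J\subset S^{d-1}E^*$ containing $U$, with $\dim J\leq2\dim U+2D$, and an
ideal $\mathfrak{a}$ generated by forms of positive degree, at most
$4d\sigma$ of a first kind and at most $2D'$ of a second kind, with the
following properties.
\begin{enumerate}
\item[(i)] The generators of the first kind vanish on every subspace
$V_1\oplus V_2$, with $V_1,V_2\subset V$, whose germ at $0$ lies in $Z$.
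\item[(ii)] For every $W\supset W_0$ and every injective $A:W\to V$
extending $A_0$, there is a linear map
$\ker\mu_A\to\mc{K}(J,\mathfrak{a})$, $B\mapsto\beta_B$, such that
$\beta_B(Aw,0)=B(w)$ for all $w\in W$.
\end{enumerate}
\end{lem}

\begin{proof}
Extend $\phi$ to a neighborhood of $0$ in $E$, and let $\phi_{i,j}$ be
its term of bidegree $(i,j)$ in $(u,v)$. Choose at most $2\sigma$
generators for the ideal of $Z$. The generators of the first kind are
their terms of bidegree $(i,j)\neq(0,0)$ with $i\leq1$ and $j\leq d-1$.
These satisfy (i). The generators of the second kind are the forms
$$
\langle\phi_{1-i,d-1-j},y^ix^jf\rangle,\qquad i\in\{0,1\},\quad
2\leq i+j\leq d-1,
$$
where $f$ runs through a basis of $S^{d-i-j}W_0^*$. Let $J$ be spanned by
the forms
$$
g(v),\quad(\partial_ug)(v),\quad\langle\phi_{0,d-1}(\xi),yf\rangle,\quad
\langle\phi_{1,d-2}(\xi),xf\rangle
\qquad(g\in U,\ f\in S^{d-1}W_0^*).
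$$

To prove (ii), fix a left inverse of $A$. For $B\in\ker\mu_A$, let
$\widetilde{B}:V\to U$ be the composite of this left inverse with $B$,
and put $G(v)=\widetilde{B}(v)(v)$. Then $G$ vanishes on $A(W)$. Moreover
$A_\xi^*G=\mu_{A_\xi}(\widetilde{B}A_\xi)$, so the function
$$
\langle\phi(\xi),A_\xi^*G\rangle=\sum_{i,j}\frac{1}{i!\,j!}
\langle\phi(\xi),y^ix^jA_0^*\partial_u^i\partial_v^jG\rangle
$$
vanishes on $Z$. Its term of bidegree $(1,d-1)$ therefore lies in
$\mathfrak{a}$. In that term the summand $(0,0)$ is zero, the summand
$(1,d-1)$ contributes $(\partial_uG)(v)$, and the summands with
$2\leq i+j\leq d-1$ contribute elements of $\mathfrak{a}$. Hence
\begin{equation}\label{eq-lift}
(\partial_uG)(v)+\langle\phi_{0,d-1}(\xi),yA_0^*\partial_uG\rangle
+\langle\phi_{1,d-2}(\xi),xA_0^*\partial_vG\rangle\in\mathfrak{a}.
\end{equation}
Define $\beta_B(u',v')\in J$ to be the form whose value at $\xi=(u,v)$ is
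\begin{multline*}
\widetilde{B}(u')(v)+\bigl(\partial_u(\widetilde{B}(v'))\bigr)(v)\\
+\langle\phi_{0,d-1}(\xi),yA_0^*\partial_{u'}G\rangle
+\langle\phi_{1,d-2}(\xi),xA_0^*\partial_{v'}G\rangle.
\end{multline*}
By the product rule, $\beta_B(\xi)(\xi)$ is the form in \eqref{eq-lift}.
Since $G$ vanishes on $A(W)$, we have $A_0^*\partial_{Aw}G=0$, and so
$\beta_B(Aw,0)=B(w)$.
\end{proof}

\subsection{Specialization}\label{subsec-spec}

In this subsection we assume that $\dim U\leq D$ and that $\mu_A$ is
surjective for no $A:\CC^l\to V$. Fix integers $1\leq M\leq R$ and real
numbers $\tau\geq1$ and $\sigma>0$, such that either $M\sigma\geq D$ or
$d=3$. Put
\begin{gather*}
\kappa=l+3R,\qquad s=2D'+4d\sigma,\qquad m=4D+s,\\
H=2(\sigma+2D'+2s+m/\tau),\qquad \Delta=RM(4D'+m/\tau).
\end{gather*}
Let $\rho$ be the least codimension of a subspace of $U$ of height at
most $H$. Our aim is to bound $\rho$.

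Let $W$ have basis $w_1,\dots,w_\kappa$. We call $Aw_i$ the $i$th column
of $A\in\Hom(W,V)$. Adding unused variables to $V$ changes neither our
assumptions nor $\rho$. So we may assume that the noninjective maps have
codimension greater than $R\sigma+\Delta$ in $\Hom(W,V)$. Let $W_t$ be
the span of $w_1,\dots,w_t$, and put
$$
K_t(A)=\{B\in\ker\mu_A: B|_{W_t}=0\},\qquad
r_t(A)=(\kappa-t)\dim U-\dim K_t(A).
$$
Thus $r_t(A)$ is the rank of $\mu_A$ on $\Hom(W/W_t,U)$. Let
$\Sigma(t,r)\subset\Hom(W,V)$ be the closed set where $r_t(A)\leq r$.

\begin{lem}\label{lem-step}
Suppose that $2R<t<\kappa-R$ and that $\Sigma(t,r)$ is nonempty of
codimension $\Gamma\leq R\sigma$. Put $r'=r-R\rho+5M\tau m$. Then either
$r\geq(\kappa-t)\rho$, or $\Sigma(t+R,r')$ is nonempty of codimension at
most $\Gamma+\Delta$.
\end{lem}

\begin{proof}
Let $\Sigma$ be a component of $\Sigma(t,r)$ of codimension $\Gamma$. The
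stabilizer of $W_t$ in $\mathbf{GL}(W)$ is connected, so it preserves
$\Sigma$. Since $\Sigma$ is closed, it is stable under composition with
every endomorphism of $W$ that maps $W_t$ into itself.

For a set $I$ of indices, let $\Sigma_I$ be the projection of $\Sigma$ to
the columns in $I$. It is irreducible. It is also closed, being the locus
in $\Sigma$ where the other columns vanish. For $I\subset I'$, every
fiber of $\Sigma_{I'}\to\Sigma_I$ is a cone of dimension at least
$\dim\Sigma_{I'}-\dim\Sigma_I$. Say that two indices have the same type
if both are at most $t$ or both exceed $t$. We claim that
\begin{equation}\label{eq-column}
\dim\Sigma_{I\cup\{i\}}-\dim\Sigma_I\geq\dim V-\sigma
\end{equation}
whenever $i\notin I$ and at least $R$ indices of the type of $i$ lie
outside $I$. By symmetry the left side is the same for all those indices.
It is a relative transcendence degree, so it can only decrease when $I$
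is enlarged. If \eqref{eq-column} failed, then adjoining $R$ such indices
in turn would give $\Gamma>R\sigma$.

From now on let $I$ consist of all indices except $1,\dots,2R$ and
$t+1,\dots,t+R$. Then $I$ has $l$ elements and contains $t$ and $\kappa$.
Let $W_0$ be the span of the $w_i$ with $i\in I$. Let $x$ and $y$ be the
coordinates dual to $w_t$ and $w_\kappa$. Let $\Omega\subset\Sigma_I$ be
the open set where $\mu_{A_0}$ has its greatest rank. There are two
cases.

\smallskip
\emph{Case 1: $yx^{d-1}$ lies in the image of $\mu_{A_0}$ for every
$A_0\in\Omega$.} Put $W'=W_0\cap W_t$, and let $I'$ be the corresponding
set of indices. The stabilizer of $W'$ in $\mathbf{GL}(W_0)$ preserves
$\Omega$, and the translates of $yx^{d-1}$ under this group span the
degree $d$ forms vanishing on $W'$. So for $A_0\in\Omega$ the image of
$\mu_{A_0}$ contains all these forms. Since $\mu_{A_0}$ is not
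surjective, the restriction $A'=A_0|_{W'}$ satisfies
$A'^*U\neq S^{d-1}W'^*$.

The variety $\Sigma_{I'}$ is $\mathbf{GL}(W')$-invariant, and powers of
linear forms span $S^{d-1}W'^*$. Hence $x^{d-1}\notin A'^*U$ for general
$A'\in\Sigma_{I'}$. Near such a point the annihilators of the spaces
$A'^*U$ form a vector bundle. By generic smoothness and
\eqref{eq-column}, the set $\{v:A'+x\otimes v\in\Sigma_{I'}\}$ is smooth
at $0$ of codimension at most $\sigma$. So Lemma~\ref{lem-T1} applies,
and $U'=\{g\in U:A'^*g=0\}$ has height at most $D'+d\sigma\leq H$. Thus
$\dim U/U'\geq\rho$.

Let $A\in\Sigma$ extend $A'$, and let $B\in K_t(A)$. For $w\in W$ and
$w'\in W'$ we have
$$
0=\mu_A(B)(w'+\lambda w)=\lambda B(w)(Aw'+\lambda Aw)
$$
for all $\lambda$, so $B(w)(Aw')=0$. Hence $B$ takes values in $U'$, and
$r\geq r_t(A)\geq(\kappa-t)\rho$.

\smallskip
\emph{Case 2: $yx^{d-1}$ lies outside the image of $\mu_{A_0}$ for some,
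hence for general, $A_0\in\Omega$.} Fix a general $A_0$. By generic
smoothness and \eqref{eq-column}, the set
$Z=\{\xi\in E:A_\xi\in\Sigma_I\}$ is smooth at $0$ of codimension at most
$2\sigma$. Since $\mu$ has constant rank on $\Omega$, there is a
functional $\phi$ as in Lemma~\ref{lem-T2}. We obtain $J$ and
$\mathfrak{a}$, with at most $s$ generators and $\dim J+s\leq m$.

Suppose that $A\in\Sigma$ extends $A_0$ and that $p=Aw_j$ with $j\leq2R$.
For $w\in W$ and $\lambda\in\CC$, the endomorphism
$1+y\otimes w+\lambda x\otimes w_j$ maps $W_t$ into itself. Composing $A$
with it and restricting to $W_0$ shows that $A(W)\oplus\CC p\subset Z$.
By Lemma~\ref{lem-T2}(i), every generator $q$ of the first kind therefore
satisfies
\begin{equation}\label{eq-free}
q(0,p)=0,\qquad q^{[1]}_{(0,p)}(Aw,0)=0\quad\text{for all }w\in W.
\end{equation}
Thus the generators of the first kind will cost no codimension.

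We now choose the columns $p_1,\dots,p_M$ with indices $1,\dots,M$ in
turn, together with subspaces $U=U_0\supset U_1\supset\dots\supset U_M$.
Put $I_j=I\cup\{1,\dots,j\}$. Given
$(A_0,p_1,\dots,p_{j-1})\in\Sigma_{I_{j-1}}$, consider the cone of those
$p$ such that $(A_0,p_1,\dots,p_{j-1},p)\in\Sigma_{I_j}$ and the
generators of the second kind vanish at $(0,p)$. Let $P_j$ be a largest
component. Then
\begin{equation}\label{eq-Pj}
\dim P_j\geq\dim\Sigma_{I_j}-\dim\Sigma_{I_{j-1}}-2D'
\geq\dim V-\sigma-2D'.
\end{equation}
Let $p_j\in P_j$ be general, in the sense of Lemma~\ref{lem-polar} for
$U_{j-1}$. By \eqref{eq-free}, the point $\pi_j=(0,p_j)$ is a zero of
$\mathfrak{a}$. Lemma~\ref{lem-mod} at $\pi_j$ gives $T_j$, $\mc{K}_j'$
and $Y_j$. Put
$$
U_j=\{g\in U_{j-1}: g^{[2]}_{\pi_j}\text{ vanishes on }Y_j\}.
$$
The space $(U_j)^{[2]}_{p_j}$ has height at most $2s+m/\tau$. Hence
Lemma~\ref{lem-polar} and \eqref{eq-Pj} give
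$$
\hgt U_{j-1}\leq\sigma+2D'+\hgt(U_{j-1})^{[2]}_{p_j}
\leq H/2+\dim U_{j-1}/U_j.
$$
It follows that $\hgt U_M\leq H$. For $d=3$ this is immediate, because
$g^{[2]}_p=g$. Otherwise, if $\hgt U_M>H$, then each of the $M$ steps
lowers the dimension by more than $H/2\geq\sigma$, contrary to
$M\sigma\geq D\geq\dim U$. We conclude that
\begin{equation}\label{eq-UM}
\dim U_M\leq\dim U-\rho.
\end{equation}

Each $T_j$ is cut out by the linear terms at $\pi_j$ of the generators of
the first kind, and by at most $2D'+m/\tau$ other linear forms. Let $V'$
consist of the $u\in V$ such that these other forms vanish at $(u,0)$ for
every $j$. Then $\codim V'\leq M(2D'+m/\tau)$.

Suppose that $A\in\Sigma$ is injective, extends $(A_0,p_1,\dots,p_M)$,
and has $Aw_i\in V'$ for $t<i\leq t+R$. By \eqref{eq-free}, for these $i$
the point $(Aw_i,0)$ lies in every $T_j$. The elements $B\in K_t(A)$ with
$\beta_B\in\bigcap_j\mc{K}'_j$ form a subspace of codimension at most
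$5M\tau m$. For such $B$, Lemmas~\ref{lem-T2}(ii) and \ref{lem-mod} give
$$
B(w_i)=\beta_B(Aw_i,0)\in U_M\qquad(t<i\leq t+R).
$$
By \eqref{eq-UM},
$$
\dim K_{t+R}(A)\geq\dim K_t(A)-5M\tau m-R(\dim U-\rho).
$$
Therefore $r_{t+R}(A)\leq r'$.

It remains to count dimensions. Let $\Sigma'\subset\Sigma$ be the closed
set of maps which are noninjective or lie in $\Sigma(t+R,r')$. We have
shown that the fiber of $\Sigma'$ over $(A_0,p_1,\dots,p_M)$ contains the
intersection of the fiber of $\Sigma$, which is a cone, with a linear
space of codimension $R\codim V'$. So it is nonempty, of dimension at
least
$$
\dim\Sigma-\dim\Sigma_{I_M}-RM(2D'+m/\tau).
$$
Now let $p_M$ vary in $P_M$, then $p_{M-1}$ in $P_{M-1}$, and so on, and
finally $A_0$ in $\Sigma_I$. At each stage the allowed choices contain a
dense open set. The first inequality of \eqref{eq-Pj} gives
$$
\dim\Sigma'\geq\dim\Sigma-2MD'-RM(2D'+m/\tau)\geq\dim\Sigma-\Delta.
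$$
The noninjective maps have codimension greater than $\Gamma+\Delta$, so a
largest component of $\Sigma'$ lies in $\Sigma(t+R,r')$.
\end{proof}

\begin{cor}\label{cor-rho}
If $\kappa\Delta\leq R^2\sigma$, then
$$
(l-R)\rho\leq\dim S^d\CC^\kappa+5M\tau m\kappa/R.
$$
\end{cor}

\begin{proof}
Put $t_i=(i+3)R$ and $c_i=\dim S^d\CC^\kappa-i(R\rho-5M\tau m)$. The set
$\Sigma(t_0,c_0)$ is all of $\Hom(W,V)$. As long as $t_i\leq\kappa$, we
have $i\leq\kappa/R$ and so $i\Delta\leq R\sigma$. Thus we may apply
Lemma~\ref{lem-step} repeatedly. It shows that $\Sigma(t_i,c_i)$ is
nonempty of codimension at most $i\Delta$, up to and including the first
$i$ for which $c_i\geq(\kappa-t_i)\rho$ or $t_i\geq\kappa-R$. For that
$i$ we have $t_i\leq\kappa$, and $c_i\geq0$ by nonemptiness. In either
case $c_i\geq(\kappa-t_i-R)\rho=(l-R-iR)\rho$, which gives the
inequality.
\end{proof}

\section{Proofs}\label{sec-proofs}

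Implied constants in this section depend only on $d$.

\begin{proof}[Proof of Proposition~\ref{prop-sys}]
Put $l=k+1$. Then $N=\frac1l\dim S^d\CC^l$, $D\leq dN$ and $D'=O(D/l)$.

We first reduce to the case $\dim U\leq D$. By hypothesis $A^*U$ is never
all of $S^{d-1}W^*$. Choose $A_0$ with $\dim A_0^*U$ maximal, and choose
$x$ with $x^{d-1}\notin A_0^*U$. Lemma~\ref{lem-T1}, with $Z=V$, shows
that the kernel of $A_0^*$ on $U$ has height at most $D'$. Its
codimension is at most $D$. This already proves the proposition for
bounded $l$, if $C$ is large. In general, replace $U$ by a complement of
this kernel. The hypothesis is preserved, and adding the kernel back at
the end raises the height by at most $D'$, which is within the allowed
error. So we may assume that $\dim U\leq D$ and that $l$ is large in
terms of $d$.

To prove \eqref{eq-ab}, take
$$
\delta=l^{-1/6},\qquad M=\lceil1/\delta\rceil,\qquad\tau=40/\delta^3,
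\qquad\sigma=\delta D.
$$
To prove \eqref{eq-ab3}, where $d=3$, $D'=l$, $D\leq l^2$ and $\delta$ is
given, take
$$
M=1,\qquad\tau=\delta^2l,\qquad\sigma=18l/\delta^3.
$$
In both cases put $R=\lceil\delta l\rceil$. For large $l$ the assumptions
of Subsection~\ref{subsec-spec} hold, and
$$
\kappa\leq2l,\qquad m\leq5D,\qquad M\tau=O(\delta^2l),\qquad H=O(\sigma).
$$
We also have
$$
2M(4D'+5D/\tau)\leq\delta\sigma.
$$
Indeed, in the first case the left side is at most
$O(\delta^5D)+\delta^2D/2$, and in the second it is at most
$8l+10l/\delta^2$. It follows that
$\kappa\Delta\leq lR\delta\sigma\leq R^2\sigma$. By
Corollary~\ref{cor-rho},
$$
\rho\leq\frac{\dim S^d\CC^{l+3R}+O(\delta lD)}{l-R}\leq(1+O(\delta))N.
$$
So $U$ has a subspace of codimension at most $(1+O(\delta))N$ and height
$O(\sigma)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $V=\CC^{n+1}$, and let $U$ be the span of the first partial
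derivatives of $F$. Let $\dim W=k+1$ and $\dim W^+=k+2$. Consider
$$
\widetilde{\Phi}:\Hom(W,V)\to S^dW^*,\qquad A\mapsto A^*F.
$$
Its derivative at $A$ has the same image as $\mu_A$.

Suppose first that $\mu_{A^+}$ is surjective for some $A^+:W^+\to V$.
Then $\mu_{A^+\iota}$ is surjective for every injective
$\iota:W\to W^+$. Hence $\widetilde{\Phi}$ is dominant, and so is $\Phi$.
Moreover the critical locus of $\widetilde{\Phi}$ has codimension at
least $2$. Otherwise it contains the zero locus of a homogeneous
polynomial $\Theta$ of positive degree. Then
$\iota\mapsto\Theta(A^+\iota)$ vanishes on a set of codimension at most
$1$. The noninjective $\iota$ have codimension $2$, so it vanishes at an
injective $\iota$, a contradiction.

Let $f_1,f_2,\dots$ be the components of $\widetilde{\Phi}$, which are
algebraically independent, and let $\mc{R}$ be the ring they generate. We
show that every polynomial $g$ on $\Hom(W,V)$ which is algebraic over
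$\mc{R}$ belongs to $\mc{R}$. These polynomials form a ring stable under
scaling, so we may take $g$ homogeneous of positive degree. We have
$\mathrm{d}g=\sum c_i\,\mathrm{d}f_i$ for unique rational functions
$c_i$, and these are algebraic over $\mc{R}$. They are regular off the
critical locus, so they are polynomials, homogeneous of degree
$\deg g-d$. By induction on the degree they lie in $\mc{R}$, and Euler's
formula gives $g\in\mc{R}$.

A rational function algebraic over $\mc{R}$ becomes integral over
$\mc{R}$, hence a polynomial, after multiplication by a nonzero element
of $\mc{R}$. So the fraction field of $\mc{R}$ is algebraically closed in
the function field of $\Hom(W,V)$. Thus $\widetilde{\Phi}^{-1}(f)$ is
irreducible for general $f$. Such an $f$ is smooth, hence stable. So the
members of $\widetilde{\Phi}^{-1}(f)$ are injective, and their images are
exactly the $k$-planes whose section has the moduli point of $f$.
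Therefore the general fiber of $\Phi$ is irreducible.

Suppose instead that no $\mu_{A^+}$ is surjective. Apply
Proposition~\ref{prop-sys} with $k+1$ in place of $k$, noting that
$N(d,k+1)=(1+O(1/k))N(d,k)$. After enlarging $C$, we get $U_1\subset U$
whose codimension $a$ and height $b$ satisfy \eqref{eq-ab}, or
\eqref{eq-ab3} if desired. We pass from height to generators by an
argument going back to Schmidt \cite{Sch}; see also \cite{BL}. Let $p$ be
a smooth point of a largest component of the zero locus of $U_1$, and let
$z_1,\dots,z_b$ generate the ideal of that component at $p$. Every
$g\in U_1$ lies in this local ideal, and $g=g^{[d-1]}_p$. So $U_1$ lies
in the ideal generated by the forms $(z_i)^{[j]}_p$ with
$1\leq j\leq d-1$.

Put $V_1=\{v\in V:\partial_vF\in U_1\}$, and write $V=V_1\oplus V_2$, so
that $\dim V_2=a$. Let $\mathfrak{b}$ be the ideal generated by the
bihomogeneous components of the forms $(z_i)^{[j]}_p$. There are at most
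$d^2b$ of these, of degrees between $1$ and $d-1$. Write $F=\sum_jF_j$,
where $F_j$ has degree $j$ in the coordinates $x_i$ of $V_1$. Then
$$
\sum_jjF_j=\sum_ix_i\frac{\partial F}{\partial x_i}\in\mathfrak{b}.
$$
Since $\mathfrak{b}$ is bihomogeneous, it contains $F-F_0$. So $F-F_0$ is
a sum of at most $d^2b$ reducible forms, while $F_0$ involves only $a$
variables. Enlarging $C$ once more completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
Suppose $F$ has a decomposition as in Theorem~\ref{thm-main}, with
$a\leq(1+\varepsilon)N$ and $b\leq\varepsilon N$. A form in $a$ variables
has strength at most $a$, so $F$ has strength at most $a+b$. This
excludes (i). All first derivatives of $F$ vanish where the $\ell_i$,
$g_i$ and $h_i$ vanish, so the singular locus has codimension at most
$a+2b$. This excludes (iii).

If $d=3$, we may take the $g_i$ to be linear. Choose a basis of their
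span and give it weight $2$. Extend it to a basis of the span of the
$g_i$ and the $\ell_i$ by coordinates of weight $0$, and give the
remaining coordinates weight $-1$. Every monomial of $F$ has nonnegative
weight, and the weights of the coordinates add up to at most
$a+3b-(n+1)$. If $F$ is semistable, the Hilbert--Mumford criterion gives
$n+1\leq a+3b$. This excludes (ii).

For the last assertion, take $n+1=\lceil N\rceil-1$ and $F$ general. Then
$\dim\Hom(W,V)<\dim S^dW^*$, so neither $\widetilde{\Phi}$ nor $\Phi$ is
dominant. The hypersurface is smooth, hence semistable. By \cite{BBOV},
the strength of a general form equals its slice rank, which is the least
codimension of a linear space on which it vanishes. For fixed $d\geq3$
this is $(1-o(1))(n+1)$, by the usual count of linear spaces on a general
hypersurface.
\end{proof}

\end{document}
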